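\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PSPACE}{\textsf{PSPACE}}

\title{Short Hardness Proofs for Maker-Breaker Games\\ on Edge Sets of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duch\^ene {\it et al.} proved that the Maker-Breaker perfect matching game and $H$-game are \PSPACE-complete. We give short proofs of these results using one gadget with ten vertices and a single pairing strategy that serves both players. The perfect matching game is obtained directly from generalized Hex, and is seen to be hard even in bipartite graphs. For the $H$-game, one reduction, to graphs of diameter at most~4, covers both a tree and a graph of order~51 and size~57, as well as smaller graphs.
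\end{abstract}

\section{Introduction}

A \emph{Maker-Breaker game} $(X,\mathcal F)$ consists of a finite \emph{board} $X$ and a family $\mathcal F\subseteq 2^X$ of \emph{winning sets}. Starting with Maker, the two players take turns claiming an element of $X$ until none is left. Maker wins exactly when her elements include a winning set. We refer to~\cite{HKSS} for background.

Since the work of Chv\'atal and Erd\H{o}s~\cite{CE}, the board has often been the edge set of a graph $G$. In the \emph{perfect matching game}, Maker tries to claim a perfect matching of $G$. In the \emph{$H$-game}, she tries to claim a copy, not necessarily induced, of a fixed graph $H$.

\subsection{Complexity of positional games}

Two Maker-Breaker games have been known to be \PSPACE-complete since the 1970s: generalized Hex, by Even and Tarjan~\cite{ET}, and POS~CNF, by Schaefer~\cite{Sch}. The latter remains hard when all winning sets have size six~\cite{RW}, five~\cite{Koe}, or, by a recent preprint, four~\cite{Gal}. Winning sets of size at most three can be handled in polynomial time~\cite{GGS}.

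Duch\^ene, Gledel, Mc~Inerney, Nisse, Oijid, Parreau, and Stojakovi\'c~\cite{DGM} established the \PSPACE-completeness of three games on edge sets:
\begin{enumerate}
\item the perfect matching game;
\item the $H$-game for some tree $H$, in graphs of diameter at most~6;
\item the $H$-game for some graph $H$ of order~51 and size~57.
\end{enumerate}
Their tree has order~91. Brinkmann and Srivastav~\cite{BS} noted that, given~\cite{Gal}, the same constructions yield a tree of order~45 and a graph of order~35 and size~39. We know of no other proofs of these three results.

The proof of the first result in~\cite{DGM} builds a multigraph from a POS~CNF formula. It uses a counting gadget that keeps Maker on the variables, a chain of forcing gadgets for each variable, and a clique that absorbs unmatched vertices. Each double edge is then replaced by a large complete bipartite graph, such as $K_{100,100}$, on which Maker's strategy comes from Hall's theorem and an estimate for the Erd\H{o}s-Selfridge criterion. The other two results have separate reductions, the last of which uses four auxiliary graphs.

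\subsection{Our contributions}

We reprove all three results in a stronger form. The main observation is that, once Maker is given some edges for free, generalized Hex is a special case of the perfect matching game. There are thus no forced moves or deviations to analyze. The encoding is the classical vertex-splitting reduction from reachability to bipartite matching (see, {\it e.g.},~\cite{CSV}).

It remains to remove the free edges. The idea of replacing each by a complete bipartite graph comes from~\cite{DGM}. We show that $K_{4,4}$ suffices, with an explicit pairing in place of the Erd\H{o}s-Selfridge criterion. The whole proof for the perfect matching game consists of Lemmas~\ref{lem:pairs}, \ref{lem:link}, and~\ref{lem:free} and Theorem~\ref{thm:pm}. It cites only K\H{o}nig's theorem and the hardness of generalized Hex. For comparison, Remark~\ref{rem:cnf} gives a short reduction from POS~CNF, the starting point of~\cite{DGM}.

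For the $H$-game, we keep the encoding of variables and clauses that~\cite{DGM} uses for trees. Our gadget then makes their third reduction and its auxiliary graphs unnecessary. No result of~\cite{DGM} is used below.

\section{Preliminaries}

All graphs are finite and simple. The games we consider belong to \PSPACE, since a play has polynomial length and its winner can be found in polynomial time. Hence, we only prove hardness.

In \emph{generalized Hex}, we are given a graph $\Gamma$ and two distinct vertices $s$ and $t$. The board is $V(\Gamma)\setminus\{s,t\}$, and the winning sets are the sets of internal vertices of $s$--$t$ paths. A game is \emph{$k$-uniform} if all its winning sets have size $k$.

\begin{theorem}[Even and Tarjan~\cite{ET}]\label{thm:hex}
It is \PSPACE-complete to decide, given $(\Gamma,s,t)$, whether Maker wins generalized Hex.
\end{theorem}

\begin{theorem}[Rahman and Watson~\cite{RW}]\label{thm:rw}
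It is \PSPACE-complete to decide whether Maker wins a given $6$-uniform game.
\end{theorem}

K\H{o}nig's theorem~\cite{Kon} says that, in a bipartite graph, a maximum matching and a minimum vertex cover have the same size. In particular, \emph{a bipartite graph on $2r$ vertices with no independent set of size $r+1$ has a perfect matching.}

Given a collection of disjoint pairs, a \emph{selection} is a set consisting of exactly one element from each pair. The following form of the folklore pairing strategy is the only argument about strategies that our theorems need.

\begin{lemma}\label{lem:pairs}
Let $(X,\mathcal F)$ and $(X',\mathcal F')$ be games such that $X\subseteq X'$ and $X'\setminus X$ is partitioned into pairs. Suppose that, for every $S\subseteq X$ and every selection $T$,
\[
S \text{ contains a member of } \mathcal F \iff S\cup T \text{ contains a member of } \mathcal F'.
\]
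Then the two games have the same winner.
\end{lemma}

\begin{proof}
The winner of $(X,\mathcal F)$ plays on $X'$ as follows. They use their winning strategy for the opening move, if it is theirs, and to answer each move in $X$. They answer a move in a pair by claiming the other element of that pair. When no such move is available, they play arbitrarily. This cannot happen before $X$ is exhausted, so the moves in $X$ form a play that follows the winning strategy. Moreover, the opponent never gets both elements of a pair.

Let $S$ be Maker's final share of $X$. If the winner of $(X,\mathcal F)$ is Maker, then $S$ contains a member of $\mathcal F$, and her elements include $S\cup T$ for some selection $T$. If it is Breaker, then $S$ contains no member of $\mathcal F$, and Maker's elements lie within $S\cup T$ for some selection $T$. In both cases, the hypothesis gives the result.
\end{proof}

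\section{Hardness Results}

Both reductions use the same gadget. A \emph{link} between $u$ and $v$ has eight \emph{inner} vertices, labeled by $\mathbb Z_8$, and 24 edges, which come in the following twelve pairs (see Figure~\ref{fig:link}):
\begin{itemize}
\item for each $i\in\mathbb Z_8$, the two edges from $i$ to $i+1$ and $i+3$;
\item for $i\in\{1,3\}$, the two edges from $u$ to $i$ and $i+4$;
\item for $i\in\{0,2\}$, the two edges from $v$ to $i$ and $i+4$.
\end{itemize}
Thus, a link is $K_{5,5}$ minus the edge $uv$, with parts $\{u,0,2,4,6\}$ and $\{v,1,3,5,7\}$.

\begin{figure}[ht]
\[
\begin{array}{c|ccccc}
 & 1 & 3 & 5 & 7 & v\\ \hline
0 & \pi_0 & \pi_0 & \pi_5 & \pi_7 & \gamma\\
2 & \pi_1 & \pi_2 & \pi_2 & \pi_7 & \delta\\
4 & \pi_1 & \pi_3 & \pi_4 & \pi_4 & \gamma\\
6 & \pi_6 & \pi_3 & \pi_5 & \pi_6 & \delta\\
u & \alpha & \beta & \alpha & \beta &
\end{array}
\]
\caption{The link. Each entry is an edge, and edges with the same symbol are paired.}
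\label{fig:link}
\end{figure}

\begin{lemma}\label{lem:link}
Let $M$ be a spanning subgraph of a link whose edge set is a selection. Then both $M$ and $M-\{u,v\}$ have a perfect matching, and $M$ has a $u$--$v$ path of length~$3$.
\end{lemma}

\begin{proof}
Let $I\subseteq\mathbb Z_8$ be independent in $M$. Then $I$ contains no triple $\{i,i+1,i+3\}$. We derive two facts from this property alone, so we are free to translate $I$ in $\mathbb Z_8$.

\smallskip
(A) \emph{$I$ has at most four elements.} Otherwise, three of its elements have the same parity, and we may assume they are $1,3,5$. The triples $\{0,1,3\}$ and $\{2,3,5\}$ exclude $0$ and $2$. Hence, $I$ contains two of $4,6,7$, and with them one of the triples $\{3,4,6\}$, $\{4,5,7\}$, $\{6,7,1\}$, a contradiction.

\smallskip
(B) \emph{$I$ misses one of the four classes $\{i,i+4\}$.} Otherwise, it contains one of $1,5$ and one of $3,7$. These differ by $\pm2$, so we may assume they are $1$ and $3$. Then $0\notin I$, and so $4\in I$. Now the triples $\{1,2,4\}$ and $\{3,4,6\}$ exclude both $2$ and $6$, a contradiction.

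\smallskip
By (A) and K\H{o}nig's theorem, $M-\{u,v\}$ has a perfect matching. By (A) again, an independent set of size six in $M$ would consist of $u$, $v$, and four inner vertices. Each class contains a neighbor of $u$ or $v$, so these four would lie in different classes, contradicting (B). Thus, $M$ has a perfect matching too.

Finally, the four vertices adjacent to $u$ or $v$ lie in different classes, so two of them are adjacent by (B). The odd one is a neighbor of $u$ and the even one is a neighbor of $v$, which gives the path.
\end{proof}

\subsection{Perfect-matching game}

Let $G$ be a graph with a set $R\subseteq E(G)$ of \emph{free} edges. The \emph{matching game on $(G,R)$} is played on $E(G)\setminus R$, and Maker wins if her edges, together with $R$, contain a perfect matching of $G$.

\begin{lemma}\label{lem:free}
Let $G'$ be obtained from $G$ by replacing each $uv\in R$ by a link between $u$ and $v$ with new inner vertices. Then the perfect matching game in $G'$ has the same winner as the matching game on $(G,R)$. If $G$ is bipartite, then so is $G'$.
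\end{lemma}

\begin{proof}
Let $S\subseteq E(G)\setminus R$, and let $T$ be a selection from the pairs of all the links. Suppose that $S\cup R$ contains a perfect matching $P$ of $G$. For each $uv\in R$, use Lemma~\ref{lem:link} to match, within $T$, all ten vertices of its link if $uv\in P$, and the eight inner vertices otherwise. Together with $P\cap S$, this gives a perfect matching of $G'$ in $S\cup T$.

Conversely, suppose that $S\cup T$ contains a perfect matching of $G'$. A link has an even number of inner vertices, so either both or neither of $u,v$ are matched to them. Delete the inner vertices of each link, and use the edge $uv$ in the first case. This gives a perfect matching of $G$ in $S\cup R$.

By Lemma~\ref{lem:pairs}, the winners are the same. The last assertion holds because a link is bipartite with $u$ and $v$ in different parts.
\end{proof}

\begin{theorem}\label{thm:pm}
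Determining the winner of the perfect matching game is \PSPACE-complete, even in bipartite graphs.
\end{theorem}

\begin{proof}
Let $(\Gamma,s,t)$ be an instance of generalized Hex, with board $X$. Construct $G$ as follows.
\begin{itemize}
\item Take two vertices $s_4$ and $t_1$, and a path $x_1x_2x_3x_4$ for each $x\in X$.
\item Add the edge $x_4y_1$ for each ordered pair $(x,y)$ of adjacent vertices of $\Gamma$ with $x\neq t$ and $y\neq s$.
\end{itemize}
The parity of the indices shows that $G$ is bipartite. Identify each $x\in X$ with the edge $x_2x_3$, and let $R$ consist of all the other edges. We show that, for every $S\subseteq X$, the set $S\cup R$ contains a perfect matching of $G$ if and only if $\Gamma$ has an $s$--$t$ path with all its internal vertices in $S$.

Given such a path, take $x_4y_1$ for each of its steps $(x,y)$, take $x_2x_3$ for each of its internal vertices $x$, and take $x_1x_2$ and $x_3x_4$ for every other $x\in X$. This is a perfect matching.

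Conversely, let $P\subseteq S\cup R$ be a perfect matching. The matching $N=\{x_1x_2,\,x_3x_4 : x\in X\}$ covers all vertices but $s_4$ and $t_1$, so some path from $s_4$ to $t_1$ alternates between $P$ and $N$. Whenever it reaches a vertex $x_1\neq t_1$ by an edge of $P$, it must continue along $x_1x_2x_3x_4$, so that $x\in S$. From $x_4$, as from $s_4$, it then takes an edge of $P$ to some $y_1$. It therefore traces an $s$--$t$ path of $\Gamma$ with all its internal vertices in $S$.

Thus, the matching game on $(G,R)$ is the given game of Hex. Lemma~\ref{lem:free} and Theorem~\ref{thm:hex} complete the proof, since $G'$ is constructed in polynomial time.
\end{proof}

\begin{remark}\label{rem:cnf}
One can also start from POS~CNF. The argument below, which is not needed elsewhere, borrows the counting and forcing ideas of~\cite{DGM}, but uses just one forcing chain. In POS~CNF, Satisfier and Falsifier alternately claim variables from a set $X$. Satisfier starts, and wins by getting a variable in each of the clauses $C_1,\dots,C_m\subseteq X$. Determining the winner is \PSPACE-complete~\cite{Sch}. As an unused variable does not affect the winner, assume that $|X|=2n+1$.

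Take a path $x_1x_2x_3x_4$ for each $x\in X$, and again identify $x$ with $x_2x_3$. Add $n$ \emph{sources} adjacent to every $x_1$, and $n+1$ \emph{sinks} adjacent to every $x_4$. Add vertices $s^1,\dots,s^m$ and, for $j<m$, paths $s^jp^jr^j$ and $s^jq^js^{j+1}$. Set $r^m=s^m$, and join $r^j$ to $x_1$ whenever $x\in C_j$. All edges are free except the variables and the edges $e_j=s^jp^j$ and $f_j=s^jq^j$, for $j<m$.

This graph is bipartite. The edges $x_1x_2$, $x_3x_4$, $p^jr^j$, and $q^js^{j+1}$ form a matching that misses only $s^1$ and the sources in one part, and the sinks in the other. Maker thus needs $n+1$ disjoint augmenting paths. Each uses exactly one variable, and the one from $s^1$ reaches its variable through some $r^j$. Hence, she wins if and only if she claims
\begin{itemize}
\item[(a)] at least $n+1$ variables, and
\item[(b)] for some $j$, a variable of $C_j$, the edges $f_1,\dots,f_{j-1}$, and, if $j<m$, the edge $e_j$.
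\end{itemize}

If Satisfier wins, then Maker follows Satisfier's strategy and pairs each $e_j$ with $f_j$. This gives (a). It also gives (b) for the least $j$ such that she owns $e_j$, or for $j=m$ if there is none.

If Falsifier wins, then Breaker follows Falsifier's strategy. Should Maker leave $X$ before it is exhausted, Breaker is to move with an odd number of variables left, so he can end with $n+1$ variables and (a) fails. Otherwise, he is to move once $X$ is exhausted, and he owns all of some $C_j$. He claims $e_1,\dots,e_{j-1}$ in order. Maker must answer each $e_i$ with $f_i$, or else he takes $f_i$ and (b) fails. Finally, he claims $f_j$ if $j<m$, and (b) fails. Lemma~\ref{lem:free} now gives Theorem~\ref{thm:pm} again.
\end{remark}

\subsection{$H$-game}

For $k\geq4$, a \emph{$k$-spider} consists of $k$ paths $ca_ib_i$, $1\leq i\leq k$, that share only the vertex $c$. Call the vertices $a_1,b_1,b_2,\dots,b_k$ \emph{marked}. A \emph{decorated $k$-spider} is obtained by attaching to each marked vertex any number of pendant edges and at most one pendant triangle (with two new vertices), so that every marked vertex has degree greater than $k$ or lies in a triangle.

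\begin{theorem}\label{thm:h}
Let $k\geq4$, and let $H$ be a decorated $k$-spider. Determining the winner of a $k$-uniform game reduces in polynomial time to determining the winner of the $H$-game in a graph of diameter at most~$4$.
\end{theorem}

\begin{proof}
Let $(X,\mathcal F)$ be $k$-uniform. Adding pairs of unused elements does not change the winner by Lemma~\ref{lem:pairs}, so assume that $|X|\geq|V(H)|$. Regard the elements of $X$ as vertex-disjoint edges, and call their vertices \emph{ends}. Extend this matching to a graph $G$ as follows.
\begin{itemize}
\item For each $F\in\mathcal F$, add a vertex $c_F$. For each $x\in F$, join $c_F$ to both ends of $x$, and pair these two edges.
\item For every two non-adjacent ends $p,q$, add two \emph{connectors}, each adjacent to $p$ and $q$. Pair the two new edges at $p$, and the two at $q$.
\item At each end $p$, attach a link, with its pairs, by identifying both $u$ and $v$ with $p$.
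\end{itemize}
Every vertex is within distance~1 of an end, and any two ends are within distance~2, so $G$ has diameter at most~4. The pairs partition $E(G)\setminus X$. Let $S\subseteq X$, let $T$ be a selection, and let $M$ be the spanning subgraph of $G$ with edge set $S\cup T$. By Lemma~\ref{lem:pairs}, it suffices to show that $M$ contains a copy of $H$ if and only if $S$ contains some $F\in\mathcal F$.

Suppose that $F\subseteq S$. The edges of $F$ and the $k$ edges of $M$ at $c_F$ form a $k$-spider whose marked vertices are ends. By Lemma~\ref{lem:link}, each marked vertex $p$ lies in a triangle of $M$ within its own link. Also, for each end $q$ of an edge of $X\setminus F$, it is adjacent in $M$ to a connector between $p$ and $q$. These connectors are all distinct, and provide $2(|X|-k)\geq|V(H)|$ pendant edges at each marked vertex. Hence, $M$ contains a copy of $H$.

Conversely, suppose that $H\subseteq M$. In $M$, each $c_F$ has degree $k$, connectors have degree at most~2, and inner vertices have degree at most~4. So a marked vertex $w$ that is not an end must lie in a pendant triangle of $H$. No $c_F$ and no connector lies in a triangle of $M$, so $w$ is an inner vertex of the link at some end $p$. The inner vertices induce a bipartite graph, so $p$ is one of the other two vertices of this triangle. Then $H-p$ is connected, and is confined to the eight inner vertices of the link, although it has more than eight vertices. Therefore, all marked vertices are ends.

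The only end adjacent to $a_1$ is now $b_1$, so $c$ is not an end. It is not a connector, as its degree is $k$. Nor is it an inner vertex of the link at $a_1$, since the path $ca_2b_2$ reaches an end while avoiding $a_1$. Thus, $c=c_F$ for some $F\in\mathcal F$, and $a_1,\dots,a_k$ consist of one end of each edge of $F$. Since each $b_i$ is an end, the edges $a_ib_i$ are exactly those of $F$, and so $F\subseteq S$.
\end{proof}

\begin{corollary}\label{cor:h}
Determining the winner of the $H$-game is \PSPACE-complete, even in graphs of diameter at most~$4$, for a tree $H$ of order~$54$, for a graph $H$ of order~$27$ and size~$33$, and for a graph $H$ of order~$51$ and size~$57$.
\end{corollary}

\begin{proof}
Attaching $k-1$ pendant edges to $a_1$ and $k$ to each $b_i$ gives a tree of order $k^2+3k$. Attaching just a triangle to each marked vertex gives a graph of order $4k+3$ and size $5k+3$. With $k=6$, these are the first two graphs. The third is obtained from the second by attaching 24 pendant edges to $b_1$. Now apply Theorems~\ref{thm:rw} and~\ref{thm:h}.
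\end{proof}

\begin{remark}
Galliot~\cite{Gal} shows that Theorem~\ref{thm:rw} also holds for $4$-uniform games. Taking $k=4$ then gives a tree of order~28, and a graph of order~19 and size~23.
\end{remark}

\section{Further Work}

The link contains $K_{4,4}$, so our reduction says nothing about the perfect matching game in planar graphs. It would also be interesting to find a similar gadget for the Hamiltonicity game, whose complexity is asked for in~\cite{DGM}. Finally, the $H$-game is polynomial-time solvable when $H$ has at most three edges~\cite{GGS}, and is hard for some $H$ with 23 edges by the last remark. What is the least size of a hard $H$?

\end{document}
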